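\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\numberwithin{equation}{section}

\newcommand\frg{\mathfrak{g}}
\newcommand\so{\mathfrak{so}}
\newcommand\CC{\mathbb{C}}
\newcommand\ZZ{\mathbb{Z}}
\newcommand\PP{\mathbb{P}}
\newcommand\cH{\mathcal{H}}
\newcommand\cV{\mathcal{V}}
\newcommand\cY{\mathcal{Y}}
\newcommand\Res{\operatorname{Res}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title[A short proof of odd orthogonal rank-level duality]{A short proof of rank-level duality for odd orthogonal Lie algebras in genus $0$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 17B67, 14H60, Secondary 81T40}

\begin{abstract}
Rank-level duality pairs the conformal blocks of $\so(2r+1)$ at level $2s+1$ with those of $\so(2s+1)$ at level $2r+1$. S.~Mukhopadhyay showed that on the pointed projective line this pairing is perfect for all tensor weights. We give a short proof of his theorem. Inserting one free fermion turns the pairing into a matrix of rational functions of one variable. The rank of this matrix can be computed at any marked point, and comparing the answers proves the theorem by induction. The marked points stay fixed throughout. The Verlinde formula, the KZ connection and the sewing of duality maps are not used.
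\end{abstract}
\maketitle

\section{Introduction}

A simple Lie algebra $\frg$, a level $\ell$, and dominant weights $\vec\lambda=(\lambda_1,\dots,\lambda_n)$ placed at distinct points $\vec z$ of $\PP^1$ determine a finite dimensional space of covacua $\cV_{\vec\lambda}(\frg,\ell,\vec z)$. Its dual $\cV^\dagger_{\vec\lambda}(\frg,\ell,\vec z)$ is the space of conformal blocks. For classical Lie algebras these spaces have a symmetry that exchanges the rank with the level. It was established for special linear Lie algebras by T.~Nakanishi and A.~Tsuchiya \cite{NT}, and for symplectic ones by T.~Abe \cite{A}. The odd orthogonal case, proposed in \cite{NT}, is due to S.~Mukhopadhyay \cite{M}. It concerns tensor weights in genus zero: Mukhopadhyay and R.~Wentworth \cite{MW} showed that the analogous maps can fail to be isomorphisms for spin weights and in higher genus.

Let $r,s\ge2$. Write $\cY_{r,s}$ for the set of Young diagrams that fit in a rectangle with $r$ rows and $s$ columns. Let $|\lambda|$ be the number of boxes of $\lambda$, let $\lambda^T$ be its transpose, and let $\sigma$ be the affine diagram automorphism recalled in Section~\ref{secbranch}. The purpose of this paper is a short proof of the following result.

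\begin{theorem}[Mukhopadhyay]\label{main}
Let $\lambda_1,\dots,\lambda_n\in\cY_{r,s}$. For every choice $\vec z$ of distinct points of $\PP^1$, one for each weight, the following rank-level duality maps are isomorphisms.
\begin{enumerate}
\item For $\sum_i|\lambda_i|$ even,
$$\cV_{\vec\lambda}(\so(2r+1),2s+1,\vec z)\to\cV^\dagger_{\vec\lambda^T}(\so(2s+1),2r+1,\vec z).$$
\item For $\sum_i|\lambda_i|$ odd,
$$\cV_{\vec\lambda,0}(\so(2r+1),2s+1,\vec z)\to\cV^\dagger_{\vec\lambda^T,\sigma(0)}(\so(2s+1),2r+1,\vec z).$$
\item For $\sum_i|\lambda_i|$ even,
$$\cV_{\vec\lambda,\sigma(0)}(\so(2r+1),2s+1,\vec z)\to\cV^\dagger_{\vec\lambda^T,\sigma(0)}(\so(2s+1),2r+1,\vec z).$$
\end{enumerate}
\end{theorem}

\begin{remark}
We prove directly the general form of the result, in which $\sigma$ may be applied to any of the weights on either side. This is Theorem~\ref{duality} below and Theorem~6.1 of \cite{M}. The three statements above are special cases.
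\end{remark}

The proof in \cite{M} first matches dimensions, using the Verlinde formula, determinant identities and the trigonometric identities of \cite{OW}. It then moves the points by the KZ connection \cite{Bel} and follows the duality map through nodal degenerations \cite{BP,TUY}. After a reduction by diagram automorphisms, it ends with an inductive computation of three point functions. A different approach to rank-level duality goes through braid-reversing equivalences of tensor categories \cite{CKM,ORS,OS}. It rests on the construction and rigidity of the tensor categories of affine Lie algebras.

We use neither approach, and we quote no result proved in \cite{M}. Our inputs are Hasegawa's branching rule \cite{H}, without which the maps are not defined, and the standard facts listed in Section~\ref{secblocks}. The factorization theorem enters only as an identity between dimensions for one Lie algebra at a time. The argument has three steps.

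\subsubsection*{Components of the fermion field}
The level one modules that define the duality add up to a fermionic Fock space. We join two components of the branching when the fermion field connects them. A short argument with monomials shows that the resulting graph reproduces fusion with the vector representation, for both Lie algebras.

\subsubsection*{One rank, computed at every marked point}
This is the key step. A fermion inserted at a variable point $z$ gives a bilinear form with values in $\CC(z)$. Its expansion at $z_i$ is, up to powers of $z-z_i$, the direct sum of the duality pairings in which the $i$-th label is replaced by its neighbors. The sum of the ranks of these pairings is therefore independent of $i$.

\subsubsection*{Induction}
The dimensions of the spaces of covacua obey the same rule, and hence so do the dimensions of the kernels. The latter are non-negative, which lets us move the labels at $z_2,\dots,z_n$ to the vacuum one step at a time. In that case there is no kernel.

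\medskip
Several ingredients come from earlier work. Free fermions and reduction to the vector representation appear in \cite{NT}, and the reduction is also used in \cite{A,M}. The functional $\Psi$ of Section~\ref{secmap} is standard in the operator formalism \cite{KNTY}. Primary fields \cite{TK} were obtained as components of a fermion field by A.~Wassermann \cite{W}; see \cite{G} for this technique in other types. The highest weight vectors of the branching were found in \cite{H}, and we recover them by an extremal weight argument of a kind familiar for spin modules. Lemmas~\ref{monomials} and~\ref{product} take the place of the minimal cases of \cite{M}. What appears to be new is the rank computation of Proposition~\ref{rank} and the induction based on it.

\section{Basic facts about conformal blocks}\label{secblocks}

In this section $\frg=\so(W)$, where $\dim W=2r+1$, and the level $\ell$ is any positive integer.

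\subsection{Representations}
We write weights as $\lambda=(\lambda^1,\dots,\lambda^r)=\sum_j\lambda^jL_j$, where $0,\pm L_1,\dots,\pm L_r$ are the weights of $W=V_{\omega_1}$. The highest root is $\theta=L_1+L_2$. Let $P_\ell$ be the set of dominant integral weights with $\lambda^1+\lambda^2\le\ell$, and let $P^0_\ell\subset P_\ell$ be the set of tensor weights, those with all $\lambda^j\in\ZZ$. Every irreducible module $V_\lambda$ is self-dual. For a tensor weight $\lambda$ the classical Pieri rule (see \cite{L}) says:
\begin{equation}\label{pieri}
\parbox{0.85\textwidth}{$W\otimes V_\lambda$ is multiplicity free. Its summands are the $V_{\lambda\pm L_j}$ with $\lambda\pm L_j$ dominant, together with $V_\lambda$ if $\lambda^r>0$.}
\end{equation}

Let $\widehat\frg=\frg\otimes\CC((\xi))\oplus\CC c$ be the affine Lie algebra, and put $X(k)=X\otimes\xi^k$. For $\lambda\in P_\ell$, let $\cH_\lambda=\bigoplus_{d\ge0}\cH_\lambda(d)$ be the irreducible integrable module of level $\ell$ with $\cH_\lambda(0)=V_\lambda$. The operator $X(k)$ lowers the degree by $k$, and the $X(-k)$ with $k>0$ generate $\cH_\lambda$ from $V_\lambda$.

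\subsection{Conformal blocks}
Choose a coordinate $z$ on $\PP^1$ in which the marked points $z_1,\dots,z_n$ are finite, and put $\xi_i=z-z_i$. Let $R$ be the ring of rational functions with no poles on $\PP^1\setminus\{z_1,\dots,z_n\}$. Through Laurent expansion at the $z_i$, the Lie algebra $\frg\otimes R$ acts on $\cH_{\vec\lambda}=\bigotimes_i\cH_{\lambda_i}$. We put
$$\cV_{\vec\lambda}=\cH_{\vec\lambda}/(\frg\otimes R)\cH_{\vec\lambda},\qquad N(\vec\lambda)=\dim\cV_{\vec\lambda}.$$
Up to canonical isomorphism, $\cV_{\vec\lambda}$ does not depend on the local coordinates \cite[(1.7)]{B}.

The element $X\otimes(z-z_i)^{-k}$ acts as $X(-k)$ on the $i$-th factor and does not raise the degree of the others. Induction on the degree therefore gives
\begin{equation}\label{span}
V_{\vec\lambda}:=V_{\lambda_1}\otimes\dots\otimes V_{\lambda_n}\longrightarrow\cV_{\vec\lambda}\quad\text{is surjective.}
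\end{equation}
In particular $N(\vec\lambda)\le\dim(V_{\vec\lambda})^{\frg}$.

The number $N(\vec\lambda)$ depends neither on the points nor on the order of the weights, and it satisfies the factorization rule
$N(\vec\lambda,\vec\kappa)=\sum_{\nu\in P_\ell}N(\vec\lambda,\nu)N(\nu,\vec\kappa)$
\cite{B,TUY}. For any tuple $\vec x$, let $\vec x[i,y]$ be the tuple obtained by replacing $x_i$ with $y$. Then, for each $i$,
\begin{equation}\label{fact}
N(\vec\lambda,\omega_1)=\sum_{\nu\in P_\ell}N(\lambda_i,\omega_1,\nu)\,N(\vec\lambda[i,\nu]).
\end{equation}

\subsection{Three marked points}\label{three}
At a marked point other than the only one, $\cV_{\vec\lambda}$ is unchanged if we replace $\cH_{\lambda_i}$ by $V_{\lambda_i}$, allow no pole at that point, and let functions act there by evaluation \cite[Proposition~2.3]{B}. We need this for the weights $(\nu,\omega_1,\lambda)$ at $(\infty,1,0)$. Identify the module at $\infty$ with the graded dual $\cH_\nu^\vee$, and let $C(\lambda,\nu)$ be the space of coinvariants of
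$$\cH_\nu^\vee\otimes W\otimes\cH_\lambda$$
under $\frg\otimes\CC[t,t^{-1}]$. Here $X\otimes t^k$ acts on the three factors by minus the transpose of $X(k)$, by $X$, and by $X(k)$. Then $\dim C(\lambda,\nu)=N(\lambda,\omega_1,\nu)$, and $C(\lambda,\nu)$ is spanned by $V_\nu^*\otimes W\otimes V_\lambda$. By \eqref{pieri}, for $\lambda\in P^0_\ell$ this dimension is at most one, and it is zero unless $V_\nu\subset W\otimes V_\lambda$.

\section{The Fock space and its branching rule}\label{secbranch}

Let $W$ and $W'$ be spaces of dimensions $2r+1$ and $2s+1$ with non-degenerate symmetric forms, and let $E=W\otimes W'$. From now on $\frg_1=\so(W)$ has level $\ell=2s+1$, and $\frg_2=\so(W')$ has level $2r+1$. The notation of Section~\ref{secblocks} refers to $\frg_1$, and a prime marks the same objects for $\frg_2$. Everything below is symmetric under the exchange of $W$ and $W'$.

\subsection{The Fock space}
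Consider the Clifford algebra with generators $\psi_m(e)$, linear in $e\in E$ and indexed by $m\in\ZZ+\frac12$, and relations
$$\psi_m(e)\psi_k(f)+\psi_k(f)\psi_m(e)=(e,f)\,\delta_{m+k,0}.$$
The Fock space $F$ is the module generated by a vector $1$ that is killed by the $\psi_m(e)$ with $m>0$. It is an exterior algebra on the $\psi_{-m}(e)$ with $m>0$. The affine algebra $\widehat{\so}(E)$ acts on $F$ at level one, with
\begin{equation}\label{comm}
[X(k),\psi_m(e)]=\psi_{m+k}(Xe).
\end{equation}
The even and odd parts $F^0$ and $F^1$ are the integrable modules of highest weights $0$ and $\omega_1$ \cite{FF,H}. Let $D$ be the degree operator, given by $D1=0$ and $[D,\psi_m(e)]=-m\psi_m(e)$. It satisfies $[D,X(k)]=-kX(k)$. The fermion field is
$$\psi(e,\xi)=\sum_m\psi_m(e)\,\xi^{-m-1/2}\colon F\to F((\xi)).$$

\subsection{The branching rule}
The involution $\sigma(\lambda)=(\ell-\lambda^1,\lambda^2,\dots,\lambda^r)$ preserves $P^0_\ell$. Since $\ell=2s+1$, exactly one of $\lambda^1$ and $\ell-\lambda^1$ is at most $s$. Hence $P^0_\ell=\cY_{r,s}\sqcup\sigma(\cY_{r,s})$. We also write $\sigma$ for the corresponding involution for $\frg_2$.

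\begin{theorem}[Hasegawa {\cite[Section~4]{H}}]\label{branch}
As a module over $\widehat\frg_1\oplus\widehat\frg_2$,
$$F\simeq\bigoplus_{\lambda\in\cY_{r,s}}\ \bigoplus_{\alpha,\beta\in\{0,1\}}\cH_{\sigma^\alpha(\lambda)}\otimes\cH'_{\sigma^\beta(\lambda^T)}.$$
\end{theorem}

We write this decomposition as $F=\bigoplus_{a\in I}F_a$, with $F_a=\cH_{\lambda(a)}\otimes\cH'_{\mu(a)}$, and call the elements of $I$ \emph{components}. The $F_a$ are pairwise non-isomorphic, and each weight in $P^0_\ell$ equals $\lambda(a)$ for exactly two components. Let $o$ be the component containing $1$.

By multiplicity one, $D$ preserves the highest weight line of $F_a$. If $h_a\in\frac12\ZZ$ is its eigenvalue there, then
\begin{equation}\label{degree}
D=h_a+d+d'\quad\text{on }\cH_{\lambda(a)}(d)\otimes\cH'_{\mu(a)}(d').
\end{equation}
So $F_a$ lies in $F^0$ or in $F^1$, and we call $a$ even or odd accordingly. A tuple $\vec a\in I^n$ is even or odd according to the sum of the parities of its entries. We put $\lambda(\vec a)=(\lambda(a_i))_i$ and $\mu(\vec a)=(\mu(a_i))_i$.

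\section{The rank-level duality map}\label{secmap}

Let $\vec a\in I^n$ be even, and let $\epsilon_i\in\{0,1\}$ be the parity of $a_i$. The level one conformal blocks of $\so(E)$ on $F^{\epsilon_1}\otimes\dots\otimes F^{\epsilon_n}$ form a line. This follows from the factorization rule, since at level one the fusion square of $\omega_1$ is the trivial weight. Restricting a generator of this line to
$$F_{\vec a}:=F_{a_1}\otimes\dots\otimes F_{a_n}=\cH_{\lambda(\vec a)}\otimes\cH'_{\mu(\vec a)}$$
gives a pairing $\cV_{\lambda(\vec a)}\otimes\cV'_{\mu(\vec a)}\to\CC$. The associated linear map
\begin{equation}\label{rld}
\cV_{\lambda(\vec a)}\longrightarrow(\cV'_{\mu(\vec a)})^*
\end{equation}
is the rank-level duality map. The operators on $F$ that implement a change of local coordinate preserve each $F_a$, by multiplicity one. By Schur's lemma, the map \eqref{rld} is thus independent of the coordinates up to a scalar.

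\begin{theorem}\label{duality}
For every even $\vec a\in I^n$ and all distinct $z_1,\dots,z_n$, the map \eqref{rld} is an isomorphism.
\end{theorem}

We now construct the level one block. Let $\psi^{(i)}$ denote the action of $\psi$ on the $i$-th factor of $F^{\otimes n}$, multiplied by $-1$ to the total parity of the preceding factors. With this sign, operators at different points anticommute.

\begin{lemma}\label{psi}
There is a linear form $\Psi$ on $F^{\otimes n}$ with the following properties.
\begin{enumerate}
\item $\Psi(1\otimes\dots\otimes1)=1$, and $\Psi$ is invariant under $\so(E)\otimes R$.
\item For $e\in E$ and $u\in F^{\otimes n}$, there is one rational function of $z$ whose expansion at $z_i$ is $\Psi(\psi^{(i)}(e,\xi_i)u)$ for every $i$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $R_0\subset R$ be the ideal of functions vanishing at $\infty$. It has the basis $(z-z_i)^{-k}$, $k\ge1$. The residue theorem gives
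\begin{equation}\label{res}
\sum_i\Res_{z_i}fg\,dz=0\qquad(f,g\in R_0).
\end{equation}
Hence the operators
$$\psi[e\otimes f]=\sum_i\Res_{\xi_i=0}f\,\psi^{(i)}(e,\xi_i)\,d\xi_i\qquad(e\in E,\ f\in R_0)$$
anticommute, and $\bigwedge(E\otimes R_0)$ acts on $F^{\otimes n}$. The operator $\psi[e\otimes(z-z_i)^{-k}]$ is $\psi^{(i)}_{1/2-k}(e)$ plus annihilation operators. Filtering by the number of fermions, we see that $F^{\otimes n}$ is a free $\bigwedge(E\otimes R_0)$-module with generator $1\otimes\dots\otimes1$. Let $\Psi$ be the projection to $\bigwedge^0=\CC$. Its kernel is the sum of the images of the $\psi[e\otimes f]$.

By \eqref{comm}, we have $[X\otimes g,\psi[e\otimes f]]=\psi[Xe\otimes gf]$ for $g\in R$. So $\so(E)\otimes R$ preserves $\ker\Psi$. It acts trivially on the one dimensional quotient, because it equals its own derived algebra. This proves (1).

For (2), put $G_i=\Psi(\psi^{(i)}(e,\xi_i)u)\in\CC((\xi_i))$, and let $G\in R_0$ be the sum of the polar parts of the $G_i$. Each $G_i-G$ is a power series in $\xi_i$. For $f\in R_0$, equation \eqref{res} gives
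$$\sum_i\Res_{\xi_i=0}f\,(G_i-G)\,d\xi_i=\Psi(\psi[e\otimes f]u)=0.$$
For $f=(z-z_i)^{-k}$, the left side is the coefficient of $\xi_i^{k-1}$ in $G_i-G$. Thus $G_i=G$.
\end{proof}

For even $\vec a$, let $\Psi_{\vec a}\colon\cV_{\lambda(\vec a)}\otimes\cV'_{\mu(\vec a)}\to\CC$ be the pairing induced by $\Psi$, and let $\rho(\vec a)$ be its rank. We will show that $\rho(\vec a)$ equals the dimension of both factors.

\section{Highest weight vectors and the fermion field}

For $a,b\in I$, write $a\to b$ if some $\psi_m(e)$ induces a non-zero map $F_a\subset F\to F\to F_b$, the last arrow being the projection. In that case $a$ and $b$ have opposite parities. Since the $\psi_m(e)$ generate $F$ from $1$, every component is reached from $o$ by a chain of arrows. In this section we determine the arrows.

\subsection{Highest weight vectors}

\begin{lemma}\label{monomials}\leavevmode
\begin{enumerate}
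\item The two components with a given first weight have opposite parities. For $\lambda\in\cY_{r,s}$, the component with weights $(\sigma^\alpha(\lambda),\sigma^\beta(\lambda^T))$ has the parity of $|\lambda|+\alpha+\beta$.
\item If $\nu\in P_\ell$ and $V_\nu\subset W\otimes V_{\lambda(a)}$, there is an arrow $a\to b$ with $\lambda(b)=\nu$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose a basis $w_j$, $-r\le j\le r$, of $W$ with $(w_j,w_k)=\delta_{j+k,0}$ and $w_j$ of weight $L_j$, where $L_{-j}=-L_j$ and $L_0=0$. Choose $w'_p$, $-s\le p\le s$, in the same way. Then $F$ has a basis of monomials, defined up to sign,
$$f_S=\prod_{(j,p,m)\in S}\psi_{-m}(w_j\otimes w'_p)\cdot1,$$
indexed by the finite sets $S$ of triples with $m\in\{\frac12,\frac32,\dots\}$.

Let $\lambda\in P^0_\ell$ and $\eta\in\{0,1\}$, and put $y=(y^1,\dots,y^s)=(s+\eta,s-1,\dots,1)$. Extend $j\mapsto\lambda^j$ and $p\mapsto y^p$ to odd functions of the index, and define
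$$S(\lambda,\eta)=\{(j,p,m): 0<\ell m<\lambda^j+y^p\},\qquad f(\lambda,\eta)=f_{S(\lambda,\eta)}.$$

We claim that $f(\lambda,\eta)$ is a highest weight vector. Regard $\lambda$ and $y$ as elements of the Cartan subalgebras of $\frg_1$ and $\frg_2$. The operator $\ell D-\lambda-y$ acts on $f_S$ by
$$\sum_{(j,p,m)\in S}(\ell m-\lambda^j-y^p).$$
No summand is zero, since $\ell$ is odd. So the eigenspace for the least eigenvalue is the line $\CC f(\lambda,\eta)$. Both $\lambda$ and $y$ are dominant, with $\lambda^1+\lambda^2\le\ell$ and $y^1+y^2\le\ell$. Hence the raising Chevalley generators of $\widehat\frg_1$ and $\widehat\frg_2$, namely the simple root vectors and $X_{-\theta}(1)$, do not increase the eigenvalue. They therefore preserve this line. As they change weights, they kill it, which proves the claim.

Call the points of $\ell(\ZZ+\frac12)$ \emph{walls}. We examine two changes of the data.

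\emph{Adding a box.} Replace $\lambda$ by $\lambda+L_j$, with $j>0$. The integers $y^{-s},\dots,y^s$ form a complete system of residues modulo $\ell$, so exactly one of the numbers $\lambda^j+y^p$ crosses a wall $\ell m$. The numbers $\lambda^{-j}+y^{-p}$ are their negatives. Thus $S(\lambda,\eta)$ gains $(j,p,m)$ if $m>0$ and loses $(-j,-p,-m)$ if $m<0$, and nothing else changes. In both cases the $\frg_1$-weight of the monomial increases by $L_j$.

\emph{Changing $\eta$ from $0$ to $1$.} Only $y^{\pm1}$ change, and $\lambda^j+y^{\pm1}$ crosses a wall exactly when $\ell$ divides $\lambda^j$. If $\lambda^r>0$, then $0<\lambda^j<\ell$ for all $j>0$. In that case the only change is that $S(\lambda,\eta)$ gains $(0,1,\frac12)$.

We have $S(0,0)=\emptyset$ and $S(0,1)=\{(j,1,\frac12):-r\le j\le r\}$. Both monomials have $\frg_1$-weight zero. Adding boxes, we find that $f(\lambda,\eta)$ has $\frg_1$-weight $\lambda$ and the parity of $|\lambda|+\eta$. So $f(\lambda,0)$ and $f(\lambda,1)$ are the highest weight vectors of the two components with first weight $\lambda$, and these have opposite parities. By symmetry, so do two components with the same second weight. For $\lambda\in\cY_{r,s}$ we have
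$$S(\lambda,0)=\{(j,p,\tfrac12):1\le j\le r,\ 1\le p\le\lambda^j\},$$
so $f(\lambda,0)$ has weights $(\lambda,\lambda^T)$. This proves (1).

For (2), let $f(\lambda,\eta)\in F_a$. By \eqref{pieri}, either $\nu=\lambda\pm L_j$, or $\nu=\lambda$ and $\lambda^r>0$. Let $F_b$ contain $f(\nu,\eta)$ in the first case and $f(\lambda,1-\eta)$ in the second. The index set of this monomial differs from $S(\lambda,\eta)$ by one element. Hence a single $\psi_m(e)$ carries $f(\lambda,\eta)$ to it.
\end{proof}

\subsection{Components of the fermion field}

\begin{lemma}\label{product}
Suppose that $a\to b$, and put $\lambda=\lambda(a)$, $\nu=\lambda(b)$. Then $N(\lambda,\omega_1,\nu)=1$, and the component of $\psi(w\otimes w',\xi)$ from $F_a$ to $F_b$ has the form
$$\xi^{k}\,\Phi(w,\xi)\otimes\Phi'(w',\xi)\qquad(w\in W,\ w'\in W'),$$
where $k\in\ZZ$ and $\Phi(w,\xi)\colon\cH_\lambda\to\cH_\nu((\xi))$ is linear in $w$. For $u\in V_\lambda$,
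$$\Phi(w,\xi)u\in\pi(w\otimes u)+\xi\,\cH_\nu[[\xi]],$$
where $\pi\colon W\otimes V_\lambda\to V_\nu$ is a surjection of $\frg_1$-modules. The same holds for $N'$ and $\Phi'$.
\end{lemma}

\begin{proof}
Take vectors $v\in\cH_\nu^\vee$, $v'\in(\cH'_{\mu(b)})^\vee$, $u\in\cH_\lambda$ and $u'\in\cH'_{\mu(a)}$. View $v\otimes v'$ as a form on $F$ that vanishes on the other components. The finite sum
$$\sum_m\big\langle v\otimes v',\ \psi_m(w\otimes w')(u\otimes u')\big\rangle$$
is a bilinear form in $v\otimes w\otimes u$ and $v'\otimes w'\otimes u'$. It is non-zero because $a\to b$ and the different $\psi_m$ have different degrees. By \eqref{comm}, it descends to $C(\lambda,\nu)\times C'(\mu(a),\mu(b))$. By Section~\ref{three}, both spaces are then one dimensional. So the form is a product $\phi(v\otimes w\otimes u)\,\phi'(v'\otimes w'\otimes u')$ of invariant forms, and $\phi$ is non-zero on $V_\nu^*\otimes W\otimes V_\lambda$.

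Define $\phi_q(w\otimes u)\in\cH_\nu(q)$ by $\langle v,\phi_q(w\otimes u)\rangle=\phi(v\otimes w\otimes u)$ for all $v\in\cH_\nu(q)^*$. For $u\in\cH_\lambda(d)$, put
$$\Phi(w,\xi)u=\sum_{q\ge0}\phi_q(w\otimes u)\,\xi^{q-d},$$
and define $\Phi'$ likewise. By \eqref{degree}, $\psi_m$ can map bidegree $(d,d')$ of $F_a$ to bidegree $(q,q')$ of $F_b$ only if
$$-m-\tfrac12=(h_b-h_a-\tfrac12)+(q-d)+(q'-d').$$
This gives the formula, with $k=h_b-h_a-\frac12$. Finally, the restriction $\pi$ of $\phi_0$ to $W\otimes V_\lambda$ is a non-zero $\frg_1$-map, hence surjective.
\end{proof}

\begin{corollary}\label{neighbors}
Let $a\in I$. The weights $\lambda(b)$ for $a\to b$ are distinct. The number $N(\lambda(a),\omega_1,\nu)$ is one if $\nu$ is among them, and zero otherwise. The same holds for $\mu$ and $N'$.
\end{corollary}

\begin{proof}
All these $b$ have the same parity, so the $\lambda(b)$ are distinct by Lemma~\ref{monomials}(1). For them the number is one, by Lemma~\ref{product}. Conversely, if the number is non-zero, then $V_\nu\subset W\otimes V_{\lambda(a)}$, and Lemma~\ref{monomials}(2) applies.
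\end{proof}

\section{Proof of Theorem~\ref{duality}}

\subsection{The key step}
The \emph{rank} of a $\CC$-bilinear map with values in a field $K\supset\CC$ is the rank of its $K$-bilinear extension. It is the largest size of a non-zero minor, so it does not change when $K$ is enlarged.

\begin{proposition}\label{rank}
Let $\vec a\in I^n$ be odd. Then the sum $\sum_{a_i\to b}\rho(\vec a[i,b])$ is independent of $i$.
\end{proposition}

\begin{proof}
Put $\vec\lambda=\lambda(\vec a)$ and $\vec\mu=\mu(\vec a)$. Lemma~\ref{psi}(2) gives a bilinear map
$$G\colon(W\otimes\cH_{\vec\lambda})\times(W'\otimes\cH'_{\vec\mu})\longrightarrow\CC(z)$$
such that, for every $i$, the expansion of $G(w\otimes u,w'\otimes u')$ at $z_i$ is
$$\Psi\big(\psi^{(i)}(w\otimes w',\xi_i)(u\otimes u')\big).$$
We show that the sum in the statement is the rank of $G$.

Fix $i$, and enlarge $\CC(z)$ to $K=\CC((\xi_i))$. For each arrow $a_i\to b$, Lemma~\ref{product} provides data $k_b,\Phi_b,\Phi'_b,\pi_b$. Applying $\Phi_b(w,\xi_i)$ to the $i$-th factor and passing to covacua defines a map
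$$T_b\colon W\otimes\cH_{\vec\lambda}\longrightarrow\cV_{\vec\lambda[i,\lambda(b)]}\otimes K.$$
Define $T'_b$ in the same way. Then
\begin{equation}\label{expand}
G(x,x')=\pm\sum_{a_i\to b}\xi_i^{k_b}\,\Psi_{\vec a[i,b]}(T_bx,T'_bx'),
\end{equation}
where the sign depends only on $\vec a$ and $i$.

The image of $T=(T_b)_b$ spans $\bigoplus_b\cV_{\vec\lambda[i,\lambda(b)]}\otimes K$ over $K$. Indeed, on $W\otimes V_{\vec\lambda}$ the values of $T$ are power series in $\xi_i$, and their constant terms are given by the composite
$$W\otimes V_{\vec\lambda}\xrightarrow{\ (\pi_b)_b\ }\bigoplus_bV_{\vec\lambda[i,\lambda(b)]}\longrightarrow\bigoplus_b\cV_{\vec\lambda[i,\lambda(b)]}.$$
The first arrow is surjective because the irreducible modules $V_{\lambda(b)}$ are pairwise non-isomorphic. The second is surjective by \eqref{span}. Power series whose constant terms form a basis are themselves a basis over $K$, which proves the assertion. The same holds for $T'=(T'_b)_b$.

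By \eqref{expand}, the $K$-bilinear extension of $G$ is therefore the pullback of $\pm\bigoplus_b\xi_i^{k_b}\Psi_{\vec a[i,b]}$ along two surjections. Its rank is $\sum_b\rho(\vec a[i,b])$.
\end{proof}

\subsection{The induction}
For even $\vec a$, put
$$\delta(\vec a)=N(\lambda(\vec a))-\rho(\vec a)\ge0.$$
If $\vec c\in I^n$ is odd, then \eqref{fact} and Corollary~\ref{neighbors} give
$$\sum_{c_i\to b}N(\lambda(\vec c[i,b]))=N(\lambda(\vec c),\omega_1),$$
which is independent of $i$. Together with Proposition~\ref{rank}, this yields
\begin{equation}\label{move}
\sum_{c_i\to b}\delta(\vec c[i,b])=\sum_{c_1\to b}\delta(\vec c[1,b])\qquad(1\le i\le n).
\end{equation}

Let $\|a\|$ be the length of a shortest chain of arrows from $o$ to $a$. We prove that $\delta(\vec a)=0$ by induction on $\|a_2\|+\dots+\|a_n\|$.

Suppose that this sum is zero, so that $a_2=\dots=a_n=o$ and $a_1$ is even. If $\lambda(a_1)\ne0$, then $N(\lambda(\vec a))=0$ by \eqref{span}. If $\lambda(a_1)=0$, then $a_1=o$ by Lemma~\ref{monomials}(1). In that case $\Psi(1\otimes\dots\otimes1)=1$ and \eqref{span} give
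$$1\le\rho(\vec a)\le N(0,\dots,0)\le1.$$
In both cases $\delta(\vec a)=0$.

Otherwise $a_i\ne o$ for some $i\ge2$. Choose an arrow $c\to a_i$ with $\|c\|<\|a_i\|$, and apply \eqref{move} to $\vec c=\vec a[i,c]$. Every term on the right vanishes by the induction hypothesis. The terms on the left are non-negative, and $\delta(\vec a)$ is one of them. Hence $\delta(\vec a)=0$.

Exchanging $W$ and $W'$, we conclude that for all even $\vec a$,
$$\dim\cV_{\lambda(\vec a)}=\rho(\vec a)=\dim\cV'_{\mu(\vec a)}.$$
So $\Psi_{\vec a}$ is a perfect pairing.

It remains to see that $\Psi$ generates the line of level one blocks on $F^{\epsilon_1}\otimes\dots\otimes F^{\epsilon_n}$ whenever $\sum_i\epsilon_i$ is even. Let $a_i$ be the component of parity $\epsilon_i$ with $\lambda(a_i)=0$. Then $\rho(\vec a)=N(0,\dots,0)=1$, so the restriction of $\Psi$ is non-zero. Thus the pairings $\Psi_{\vec a}$ are those that define \eqref{rld}, and Theorem~\ref{duality} is proved. \qed

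\subsection{Proof of Theorem~\ref{main}}
Let $a_i$ be the component with weights $(\lambda_i,\lambda_i^T)$. In case (2) append the component with weights $(0,\sigma(0))$, and in case (3) the one with weights $(\sigma(0),\sigma(0))$. By Lemma~\ref{monomials}(1), the resulting tuple is even in all three cases, and Theorem~\ref{duality} applies. \qed

\end{document}
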